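# Arbitrary attractors in Lotka–Volterra models with local and nonlocal dispersals

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two weak competitors with symmetric nonlocal dispersal, Bai and Li showed that the stability of the semi-trivial steady states decides the global dynamics. We prove that no classification of this kind is possible for a predator and its prey, or for three competitors. Consider Volterra's equations
$$u_t=d\Delta u+u(a-cv),\qquad v_t=D\Delta v+v(e+bu)$$
with zero Dirichlet data in dimension $n\ge2$, and fix any constants $a,b,c,d,D>0$ and $e<aD/d$. Up to an arbitrarily small $C^1$ error and a constant change of time, every smooth vector field on a closed manifold is the dynamics on an exponentially attracting manifold of positive solutions. Only the domain is varied. In particular, the system has chaotic attractors of arbitrarily large dimension. The result persists under weak self-limitation and holds for short-range nonlocal dispersal. It also holds for three competitors with nonlocal dispersal, every two of which compete weakly.

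## 1 Introduction

A basic question of spatial ecology is how far the outcome of an interaction between dispersing species can be predicted. It is usually studied through the Lotka–Volterra system
$$
u_t=d\,\mathcal K[u]+u(m_1(x)-u-c_0v),\qquad v_t=D\,\mathcal P[v]+v(m_2(x)-b_0u-v) \tag{1.1}
$$
in a bounded domain $\Omega\subset\mathbb R^n$. Here $\mathcal K$ and $\mathcal P$ are diffusion operators or nonlocal dispersal operators. The species compete if $b_0,c_0>0$, and $v$ preys on $u$ if $b_0<0<c_0$.

### 1.1 Background and motivations

For weak competitors the answer is complete. Lou [19] conjectured that local stability implies global stability, and He and Ni [11] proved this for diffusion when $0<b_0c_0\le1$. Bai and Li [1] obtained the same classification for symmetric nonlocal dispersal, where orbits need not be precompact. For any two competitors, order preservation excludes attracting cycles [13].

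Order preservation is lost if one species eats the other, or if a third competitor is added. We begin with the first situation, in a homogeneous habitat:
$$
\begin{cases}
u_t=d\Delta u+u(a-\sigma_1u-cv)&\text{in }\Omega\times(0,\infty),\\
v_t=D\Delta v+v(e+bu-\sigma_2v)&\text{in }\Omega\times(0,\infty),\\
u=v=0&\text{on }\partial\Omega\times(0,\infty).
\end{cases}\tag{1.2}
$$
For $\sigma_1=\sigma_2=0$ and $e<0$ these are Volterra's original equations with diffusion. For $\sigma_1,\sigma_2>0$ they rescale to (1.1) with $b_0=-b/\sigma_1$ and $c_0=c/\sigma_2$.

When $\sigma_1,\sigma_2>0$, the known results resemble those for weak competition.

- Positive solutions of the kinetic equations converge to an equilibrium. The same is true with diffusion under Neumann conditions [8].
- Under Dirichlet conditions, the existence of a coexistence state is decided by the linear stability of the steady states on the boundary of the positive cone [2, 6].
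- The coexistence state is unique on an interval [18]. See [17] for a recent treatment of the uniqueness question. High multiplicity is known when the predation term saturates [16].

**Question.** *Does the simplicity of the kinetics restrict the long-time behavior of (1.2)? Does the classification for pairs of competitors restrict the behavior of three?*

We show that, as far as robust attractors are concerned, the answer to both questions is no.

### 1.2 Main results: local dispersal

The phase space for each species is $\mathbb X=C_0(\Omega)$ for diffusion and $\mathbb X=C(\bar\Omega)$ for nonlocal dispersal, with the supremum norm. Throughout, $M$ is a smooth closed connected manifold, $X$ is a smooth vector field on $M$, and $\delta>0$.

**Definition.** A system *realizes $X$ within $\delta$* if there are a $C^1$ embedding $\Phi$ of $M$ in its phase space, a constant $\lambda>0$, and a vector field $\tilde X$ with $\|\tilde X-X\|_{C^1}<\delta$, such that:

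- $t\mapsto\Phi(\gamma(\lambda t))$ is a solution for every integral curve $\gamma$ of $\tilde X$;
- at every point of $\Phi(M)$, all densities are positive in $\Omega$;
- $\Phi(M)$ is stable and attracts a neighborhood of itself exponentially.

We assume

**(C1)** $n\ge2$, $\ a,b,c,d,D>0$, and $e/D<a/d$.

**Theorem 1.1.** *Assume (C1). For every $M$, $X$ and $\delta$ there are a smooth bounded connected domain $\Omega\subset\mathbb R^n$ and $\sigma_0>0$ such that (1.2) realizes $X$ within $\delta$ for all $\sigma_1,\sigma_2\in[0,\sigma_0]$. One can take $\Omega$ to be a ball with finitely many balls removed or, if $n\ge3$, to be diffeomorphic to a ball.*

Both $n\ge2$ and $e/D<a/d$ are necessary, as shown in Section 6.

If $X$ is structurally stable and $\delta$ is small, the flow on $\Phi(M)$ is topologically equivalent to that of $X$. Take for $X$ the geodesic flow of a closed hyperbolic manifold. Then (1.2) has a transitive attractor of arbitrarily large dimension, with positive entropy and dense periodic orbits. Already $M=S^1$ gives stable periodic solutions, or any number of stable coexistence states. All of this occurs for one fixed pair of equations, with equal diffusion rates if desired.

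### 1.3 Main results: nonlocal dispersal

Assume

**(C2)** $J\in C_c(\mathbb R^n)$ is radial and nonnegative, $J(0)>0$, and $\int J=1$.

For a dispersal range $\ell>0$, put $J_\ell=\ell^{-n}J(\cdot/\ell)$ and $\kappa_\ell=2n/(\ell^2\int|x|^2J)$. The nonlocal operator for hostile surroundings is
$$\mathcal K_\ell[u](x)=\kappa_\ell\Big(\int_\Omega J_\ell(x-x')u(x')\,dx'-u(x)\Big).$$

**Theorem 1.2.** *Assume (C1) and (C2). In Theorem 1.1, $\Omega$ and $\sigma_0$ can be chosen so that the conclusion also holds, for all small $\ell$, with $\Delta$ replaced by $\mathcal K_\ell$ and no boundary condition.*

**Theorem 1.3.** *Assume $n\ge2$ and (C2). For every $M$, $X$ and $\delta$ there are a smooth bounded connected domain $\Omega$ and positive constants $\ell,d_i,a_i,b_{ij}$ with*
$$b_{ij}b_{ji}<b_{ii}b_{jj}\qquad(i\ne j), \tag{1.3}$$
*such that the competition system*
$$\partial_tu_i=d_i\mathcal K_\ell[u_i]+u_i\Big(a_i-\sum_{j=1}^3b_{ij}u_j\Big),\qquad i=1,2,3,$$
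*realizes $X$ within $\delta$.*

Condition (1.3) says that each pair of species satisfies the weak competition hypothesis of [1].

The proof of Theorem 1.1 has four steps.

- A Lotka–Volterra patch model with migration between pairs of patches contains any given flow.
- Small holes in the domain act as an adjustable death rate. We use it to hold the prey at the predator's break-even density on a large region. Tiny changes of the prey density there split the predator into subpopulations with prescribed profiles $\psi_i$.
- Subpopulation $i$ depletes the prey with weight $\psi_i$, but senses the prey with weight $\psi_i^2$. These weights can be concentrated at different places, so any positive interaction matrix can be produced.
- An invariant manifold reduction, with estimates uniform in the perforation, recovers the patch model.

The program of realizing vector fields in parabolic equations goes back to Poláčik [20]; see also [7]. Closest to our results is the work of Vakulenko [21], who realizes structurally stable dynamics in two-component systems by choosing space-dependent sources and diffusion rates. Kozlov and Vakulenko [15] treat Lotka–Volterra ODEs with many species. Here there are two species and no sources, and the constants are fixed.

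We borrow perforated domains from [4, 5], weakly coupled wells from spectral geometry [22], approximation by a layer of auxiliary units from neural network theory [10], and ratio coordinates from [14].

Section 2 collects preliminaries and treats the finite-dimensional part of the problem. Sections 3, 4 and 5 prove Theorems 1.1, 1.2 and 1.3. Section 6 discusses other boundary conditions and the limits of the results.

## 2 Preliminaries

### 2.1 Convergence of dispersal operators

Let $B$ be the unit ball, $B'$ the concentric ball of radius $1/2$, and $-\Delta_O$ the Dirichlet Laplacian on an open set $O\subset B$. Functions are extended by zero, so resolvents of operators on $L^2(O)$ act on $L^2(B)$. For an operator, $\|\cdot\|_\infty$ denotes its norm on $L^\infty$.

For self-adjoint operators, we write $T_j\to T$ if the $T_j$ have a common lower bound, $T$ has compact resolvent, and the resolvents converge in norm. We use three known facts.

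**(F1)** Let $T_j\to T$. Then $\phi(T_j)\to\phi(T)$ in norm for every continuous $\phi$ vanishing at $+\infty$. In particular, eigenvalues and spectral projections converge. If $V_j$ are uniformly bounded functions converging to $V$ in $L^2$, then $T_j+V_j\to T+V$.

**(F2)** Let $O\Subset O'$ be smooth open sets. Suppose that bounded potentials $Y_s\ge0$ increase with $s$, vanish on $O$, and tend to $\infty$ on $O'\setminus\bar O$. Then $-\Delta_{O'}+Y_s\to-\Delta_O$.

**(F3)** If $n\ge2$ and $0<\mu\in C(\bar B)$, there are domains $\Omega_j$, each equal to $B$ minus finitely many disjoint closed balls, such that $-\Delta_{\Omega_j}\to-\Delta_B+\mu$.

Fact (F1) follows from the functional calculus and the resolvent identity. Fact (F2) is monotone convergence of forms. Fact (F3) is the approximation theorem of Dal Maso and Malusa [5]. In (F2) and (F3), Rellich's theorem upgrades strong convergence of the resolvents to norm convergence.

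If $n\ge3$, join the holes to $\partial B$ by disjoint smooth arcs and remove thin tubes around these arcs. Arcs have zero capacity, so (F3) remains true when the tubes are thin enough. After the corners are smoothed, the domains are diffeomorphic to a ball.

### 2.2 Invariant manifolds

We use the standard slow manifold theorem [3], [12, Chapter 6] in the following form.

**Lemma 2.1.** *Let $\mathcal A$ generate a semigroup on a Banach space $Z$ with $\|e^{t\mathcal A}\|\le C_0e^{-\beta t}$, where $\beta>0$. Let $U\Subset U'$ be bounded open subsets of $\mathbb R^k$. Let $F_1,F_2$ be defined on $U'\times\{\|z\|<1\}$, with uniformly continuous derivatives and $C^1$ norms at most $C_0$. For small $\varepsilon$, the system*
$$p'=\varepsilon F_1(p,z),\qquad z'=\mathcal Az+\varepsilon F_2(p,z)$$
*has a locally invariant $C^1$ graph $z=h(p)$ over $U$, with $\|h\|_{C^1}\le C\varepsilon$. A compact invariant set that is stable and exponentially attracting within the graph is so for the full system. The constant $C$ and the bound on $\varepsilon$ depend only on $C_0,\beta,U,U'$.*

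The dependence of the constants is visible in the usual construction. After $F_1,F_2$ are cut off in $p$, the function $h$ is the fixed point of
$$h(p(0))=\varepsilon\int_{-\infty}^0e^{-t\mathcal A}F_2\big(p(t),h(p(t))\big)\,dt,\qquad p'=\varepsilon F_1(p,h(p)).$$

We say that a $C^1$ vector field $f$ on an open subset of $\mathbb R^N$ *contains $X$* if two conditions hold:

- $f$ has a compact, normally hyperbolic, attracting invariant manifold $\tilde M$;
- some smooth map from a neighborhood of $\tilde M$ to $M$ restricts to a diffeomorphism on $\tilde M$ and sends $f|_{\tilde M}$ to a field $\tilde X$ with $\|\tilde X-X\|_{C^1}<\delta$.

Such manifolds persist, and vary continuously in $C^1$, under $C^1$-small perturbations [9]. Hence containing $X$ is a $C^1$-open property of $f$.

### 2.3 A patch model

The symbol $\circ$ denotes the componentwise product.

**Lemma 2.2.** *There are real $N\times N$ matrices $\gamma$ and $K'$ such that $K'q-q\circ\gamma q$ contains $X$, with $\tilde M\subset(0,\infty)^N$. The matrix $K'$ is symmetric, and each of its rows has at most one nonzero off-diagonal entry, which is positive.*

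*Proof.* Embed $M$ in a cube $(1,2)^{N_0}$. Extend $X$ to a smooth field $\hat X$ on the closed cube that contracts strongly in the directions normal to $M$. Then $\hat X$ contains $X$.

Consider the functions $1/l$, where $l$ is affine and positive on the closed cube. Their span is dense in $C^1$. Indeed, its closure contains all derivatives of $(1+k\cdot q)^{-1}$ with respect to $k$ at $k=0$, and hence all polynomials. Approximating each $\hat X_i/q_i$, we obtain a field with components $q_i\sum_kc_{ik}/l_k(q)$ that contains $X$.

Now consider
$$q_i'=q_i\sum_kc_{ik}z_k,\qquad \nu z_k'=\hat z_k-z_kl_k(q),\qquad \nu\hat z_k'=\hat z_k(1-\hat z_k-z_k)+z_k .$$
This system has the required form, with $z_k$ paired to $\hat z_k$. The last right-hand side equals $(1-\hat z_k)(\hat z_k+z_k)$. So the critical manifold is $z_k=1/l_k(q)$, $\hat z_k=1$, and the fast eigenvalues $-l_k$ and $-(1+z_k)$ are negative.

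For small $\nu$, Fenichel's theorem [9] gives a slow manifold whose reduced field is $C^1$-close to the field above. Attraction to the slow manifold has rate of order $1/\nu$, so the full system contains $X$. $\square$

From now on $q\in\mathbb R^N$ denotes the vector of all these variables. We call $i$ and $i^*$ *partners* if $i\ne i^*$ and $K'_{ii^*}>0$. Fix $\varrho>0$ so small that
$$f(q)=K'q-\frac{q\circ\gamma q}{1+\varrho\sum_lq_l}$$
still contains $X$. Fix bounded neighborhoods $U\Subset U'\Subset U''\Subset(0,\infty)^N$ of its invariant manifold.

Add an index $0$, and pad $K'$ and $\gamma$ with a zero row and column. For small $\varepsilon>0$ and $p\in\mathbb R^{N+1}$, put
$$w^0=(1,\varrho,\dots,\varrho),\qquad K^0=\varepsilon K',\qquad \alpha_{il}=w^0_l+\varepsilon\gamma_{il}>0,\qquad \mathcal Q^0(p)=p\circ\alpha p .$$

The next lemma treats the system to which (1.2) will be reduced. In it, $\chi$ measures the prey level and $p_0,\dots,p_N$ are the sizes of the predator subpopulations.

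**Lemma 2.3.** *If $\varepsilon$ is small enough, then for every $C_1$ the following holds for all small $\eta>0$.*

*Let the coefficients of a vector $w$, a matrix $K$ and a quadratic map $\mathcal Q$ be within $\varepsilon^2$ of those of $w^0,K^0,\mathcal Q^0$. Let $C_1^{-1}\le m\le C_1$. Let $S(p)=w\cdot p+\eta S_2(p)$, where $S_2$ is a quadratic form of norm at most $C_1$. Put $\omega=\sqrt{m/\eta}$, and use the coordinates*
$$q_i=p_i/p_0,\qquad \chi,\qquad s=\omega(S(p)-1)$$
*on the box $q\in\bar U'$, $|\chi|\le3$, $|s|\le1$. Suppose that $E_1,E_2$ have $C^1$ norms at most $C_1\eta$ in these coordinates. Then the system*
$$\chi'=\eta^{-1}m\,(1-S(p))+E_1,\qquad p'=\chi p+Kp-\mathcal Q(p)+E_2 \tag{2.1}$$
*has a stable, exponentially attracting invariant $C^1$ copy of $M$ inside the box. The flow on it is that of $\varepsilon\tilde X$, where $\|\tilde X-X\|_{C^1}<\delta$.*

*Proof.* Write $o(1)$ for terms whose $C^1$ norm tends to zero with $\eta$, for fixed $\varepsilon$ and $C_1$. Constants in $O(\cdot)$ are independent of $\varepsilon$ and $C_1$. Put
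$$\hat q=\frac{(1,q)}{w\cdot(1,q)},\qquad k(q)=w\cdot K\hat q,\qquad Q(q)=w\cdot\mathcal Q(\hat q).$$
Then $k=O(\varepsilon)$ and $Q=1+O(\varepsilon)$ in $C^2$. On the box we have $S=1+s/\omega$, and $p=S\hat q$ up to an error of order $\eta$. Note that $\omega\eta\to0$.

The terms $\chi p$ and $(w^0\cdot p)p$ do not change the ratios $q_i$. Therefore
$$q'=\varepsilon f(q)+O(\varepsilon^2)+o(1).$$
Moreover, $\chi'=-\omega s+o(1)$ and $s'=\omega S(\chi+k-SQ)+o(1)$. In terms of $r=\chi+k(q)-Q(q)$, these equations become
$$r'=-\omega s+O(\varepsilon^2)+o(1),\qquad s'=\omega r-Qs+rs+o(1).$$
Put $z=(r,s)/\varepsilon$. For $|z|<1$ and small $\eta$ we obtain, with errors measured in $C^1$,
$$q'=\varepsilon f(q)+O(\varepsilon^2),\qquad z'=\mathcal Az+O(\varepsilon),\qquad \mathcal A=\begin{pmatrix}0&-\omega\\ \omega&-1\end{pmatrix}.$$

Along $z'=\mathcal Az$, the form $\mathcal V=z_1^2+z_2^2-z_1z_2/\omega$ satisfies $\mathcal V'=-\mathcal V$. Hence $\|e^{t\mathcal A}\|\le\sqrt3\,e^{-t/2}$ for all $\omega\ge1$. Lemma 2.1 gives an attracting graph over $U$ with reduced field $\varepsilon(f+O(\varepsilon))$. For small $\varepsilon$, the field $f+O(\varepsilon)$ contains $X$. $\square$

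We fix such an $\varepsilon$ for the rest of the paper.

## 3 Proof of Theorem 1.1

We first take $\sigma_1=\sigma_2=0$, and we put $\tau=d/D$. Rescaling $t,u,v$ and renaming $a/d$, $e/D$ as $a$, $e$ gives
$$u_t=\Delta u+u(a-v),\qquad \tau v_t=\Delta v+v(e+u).$$
By (C1) we have $a>e$, so a further parabolic rescaling gives $a-e=1$. We seek the domain in the form $R\Omega$, with $\Omega\subset B$ and $R$ large. On $\Omega$, after rescaling time, the system reads
$$u_t=-Lu+R^2u(a-v),\qquad \tau v_t=-Lv+R^2v(e+u),\qquad L=-\Delta_\Omega. \tag{3.1}$$

### 3.1 Profiles of the subpopulations

Fix $\theta_0\in C^\infty(\bar B)$ with the following properties: $0<\theta_0\le1$ in $B$; $\theta_0=1$ exactly on $\bar B'$; and near $\partial B$, $\theta_0$ is a multiple of the first Dirichlet eigenfunction. Then $\Delta\theta_0/\theta_0$ is smooth on $\bar B$. The operator
$$A_0=-\Delta_B+\Delta\theta_0/\theta_0$$
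is nonnegative, and its kernel is spanned by $\theta_0$.

Let $G_0$ be the inverse of $A_0$ on $\theta_0^\perp$, with $G_0\theta_0=0$. On $B'$ we have $A_0=-\Delta$ and $\theta_0=1$. By Weyl's lemma, the integral kernel of $G_0$ therefore satisfies
$$G_0(x,x')=\Gamma(x-x')+\text{a smooth function}\qquad\text{on }B'\times B', \tag{3.2}$$
where $\Gamma$ is the fundamental solution of $-\Delta$.

**Lemma 3.1.** *There are a constant $m_0>0$, smooth domains $O_0,\dots,O_N\Subset B'$ with disjoint closures, and functions $\psi_i\in C^\infty(\bar O_i)$ of equal $L^2$ norm, with the following properties.*

*(i) $\psi_i>0$ in $O_i$. Near $\partial O_i$, $\psi_i$ is a multiple of the first Dirichlet eigenfunction of $O_i$.*

*(ii) For all $i$ and $l$,*
$$\Big|\frac{\int\psi_l}{m_0\|\theta_0\|_2^2}-w_l^0\Big|<\varepsilon^3,\qquad \Big|\frac{\int\psi_i^2\,G_0\psi_l}{\|\psi_i\|_2^2}-\alpha_{il}\Big|<\varepsilon^3 .$$

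*(iii) For each pair of partners there is a smooth domain $O_{ii^*}\Supset O_i\cup O_{i^*}$. These domains and the unpaired $O_i$ have disjoint closures in $B'$.*

*Proof.* Fix distinct points $x_0,\dots,x_N\in B'$, and put $\mu_l=m_0\|\theta_0\|_2^2w_l^0$. Since $n\ge2$, the high level sets of $\Gamma$ are small spheres. So for small $m_0$ we can choose distinct points $x_{il}$ near $x_l$ with
$$\mu_l\Gamma(x_{il}-x_l)=(N+1)\alpha_{il}.$$
By (3.2),
$$\frac1{N+1}\sum_{k=0}^N\mu_lG_0(x_{ik},x_l)=\alpha_{il}+O(m_0). \tag{3.3}$$
Fix $m_0$ so that this error is less than $\varepsilon^3/2$.

For $n\ge2$, compactly supported diffeomorphisms of $B'$ act transitively on ordered tuples of distinct points. Moving a standard configuration of balls, we obtain domains as in (iii), with $O_i$ containing $x_i,x_{i0},\dots,x_{iN}$.

Choose $0\le g_l\in C_c^\infty(O_l)$ with integral $\mu_l$, concentrated near $x_l$. Let $\zeta_1$ and $\zeta_2$ be nonnegative smooth bumps on $\mathbb R$ and $\mathbb R^{n-1}$, with $\zeta_2$ supported in a tiny ball. Write $x=(x^1,\bar x)$, and consider the thin ridge
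$$h_s(x)=s^{-2/3}\zeta_1(x^1/s)\,\zeta_2(\bar x).$$
As $s\to0$, we have $\|h_s\|_2\to\infty$ and $\|h_s\|_1\to0$. Also $\Gamma*h_s=O(s^{1/3})$ locally uniformly, because $\Gamma$ is uniformly integrable over bounded parts of hyperplanes.

Let $\varphi_i>0$ be the first eigenfunction of $O_i$, and set
$$\psi_i=g_i+s\varphi_i+\sum_kh_s(\cdot-x_{ik}).$$
As $s\to0$, we have $\int\psi_l\to\mu_l$, and $G_0\psi_l\to G_0g_l$ locally uniformly in $B'$. Meanwhile $\psi_i^2/\|\psi_i\|_2^2$ concentrates on tiny neighborhoods of the points $x_{ik}$, with mass $1/(N+1)$ on each. So (ii) follows from (3.3).

The ratios of the norms $\|\psi_i\|_2$ tend to $1$. Multiplying the $\psi_i$ by constants close to $1$ makes the norms equal. $\square$

Let $O$ be the union of the domains $O_{ii^*}$ and the unpaired $O_i$. Choose $V_0\in C_c^\infty(B')$ equal to $\Delta\psi_i/\psi_i$ on each $O_i$. Let $H_0$ be the operator $\tau^{-1}(-\Delta+V_0)$ on $\bigcup_iO_i$, with Dirichlet conditions. It is nonnegative, and its kernel is spanned by the $\psi_i$. We now add migration between partners.

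**Lemma 3.2.** *For small $\eta>0$ there are potentials $V_\eta\in C_c^\infty(B')$, bounded below uniformly in $\eta$, such that*
$$H_\eta:=\tau^{-1}(-\Delta_O+V_\eta)\to H_0\qquad\text{as }\eta\to0.$$
*Let $\Pi_\eta$ be the spectral projection for the lowest $N+1$ eigenvalues of $H_\eta$. In the basis $\Pi_\eta\psi_i$ of its range, $H_\eta$ has the matrix $-\eta(K^0+o(1))$.*

*Proof.* We treat the components of $O$ separately. On an unpaired $O_i$, take $V_\eta=V_0-\tau\eta K_{ii}^0$.

For a pair of partners, put $\psi=\psi_i+\psi_{i^*}$. Take a smooth $Y\ge0$ that vanishes exactly on $\bar O_i\cup\bar O_{i^*}$. Take $0\le\zeta\in C_c^\infty(O_i\cup O_{i^*})$, nonzero on both sets. On $O_{ii^*}$ let $T_s=-\Delta+V_0+sY$, with Dirichlet conditions.

By (F2), $T_s+\zeta$ is positive definite for large $s$. The function
$$\phi_s=(T_s+\zeta)^{-1}(\zeta\psi)$$
is then positive in $O_{ii^*}$, and $\phi_s\to\psi$ in $L^2$. By interior estimates, the convergence is uniform on the support of $\zeta$. Hence $W_s=\zeta(1-\psi/\phi_s)\to0$ uniformly, and $(T_s+W_s)\phi_s=0$.

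Thus $T_s+W_s$ has the simple first eigenvalue $0$. Its second eigenvalue $\lambda_2(s)$ is positive, is continuous in $s$, and tends to $0$. So we can choose $s=s(\eta)\to\infty$ with $\lambda_2=2\tau\eta K^0_{ii^*}$.

On the span of its first two eigenfunctions, $T_s+W_s$ equals $\lambda_2$ times the orthogonal projection onto $\phi_s^\perp$. Since $\phi_s\to\psi$, its matrix in the basis obtained by projecting $\psi_i,\psi_{i^*}$ is
$$\tau\eta K^0_{ii^*}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}+o(\eta).$$
Finally, subtract from the potential $\tau\eta$ times a fixed smooth function equal to $K^0_{ii}+K^0_{ii^*}$ on $O_i$ and to $K^0_{i^*i^*}+K^0_{ii^*}$ on $O_{i^*}$. The rest of the spectrum stays away from $0$, so first-order perturbation theory gives the stated matrix. Extend the resulting potential from $\bar O$ to $B'$ with a cutoff. $\square$

### 3.2 The domain

Fix $0\le Y\in C_c^\infty(B)$ that vanishes on $O$ and is positive on $\bar B'\setminus\bar O$. Define
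$$\theta^\circ=\theta_0-R^{-1}Y-R^{-2}V_\eta,\qquad \mu=aR^2-\tau\eta R^{-2}m_0+\frac{\Delta\theta^\circ}{\theta^\circ}.$$
For fixed $\eta$ and large $R$, both functions are positive in $B$, and $\mu$ is continuous and positive on $\bar B$. The operator $L^\circ=-\Delta_B+\mu$ has principal eigenfunction $\theta^\circ$, with eigenvalue $aR^2-\tau\eta R^{-2}m_0$.

By (F3), we can choose domains $\Omega=\Omega_j$ such that $L=-\Delta_{\Omega_j}\to L^\circ$. The semigroup $e^{-tL}$ is positivity improving and contractive on $L^\infty$. For each $t>0$ it satisfies
$$\|e^{-tL}g\|_\infty\le C_t\|g\|_2+\delta_j(t)\|g\|_\infty,\qquad \delta_j(t)\to0\ \text{ as }j\to\infty, \tag{3.4}$$
with $C_t$ independent of $j$. Here one may take $\delta_j=0$; the general form is needed in Section 4.

Let $\theta>0$ be the principal eigenfunction of $L$, normalized by $\|\theta\|_2=\|\theta^\circ\|_2$. Write its eigenvalue as $\lambda_1=aR^2-\tau\eta R^{-2}m$. Then $\theta\to\theta^\circ$ in $L^2$ and $m\to m_0$ as $j\to\infty$. Put
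$$A=L-\lambda_1,\qquad H=\tau^{-1}\big(L-R^2(e+\theta)\big).$$
The substitution
$$u=\theta+\tau\eta R^{-2}\xi,\qquad v=\tau\eta R^{-4}y$$
turns (3.1) into
$$\xi_t=-A\xi+(\theta+\tau\eta R^{-2}\xi)(m-y),\qquad y_t=-Hy+\eta\,\xi y. \tag{3.5}$$

Limits are always taken in the order $j\to\infty$, then $R\to\infty$, then $\eta\to0$. A statement holds *eventually* if it holds for all small $\eta$, all $R\ge R_0(\eta)$, and all $j\ge j_0(\eta,R)$. The constants $C$ and $\beta$ below are independent of $\eta$, $R$ and $j$.

Let $A^\circ$ and $H^\circ$ be the operators built from $L^\circ$ and $\theta^\circ$ in the same way. Since $a-e=1$,
$$A^\circ=-\Delta_B+\frac{\Delta\theta^\circ}{\theta^\circ},\qquad \tau H^\circ=A^\circ+V_\eta+\big[R^2(1-\theta_0)+RY\big]-\tau\eta R^{-2}m_0 .$$
As $R\to\infty$, $\Delta\theta^\circ/\theta^\circ$ converges uniformly to $\Delta\theta_0/\theta_0$, which vanishes on $O$. The bracket satisfies the hypotheses of (F2). Hence
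$$A\to A^\circ\to A_0,\qquad H\to H^\circ\to H_\eta\to H_0. \tag{3.6}$$
For the first arrow concerning $H$, we use (F1) and the bound on $\theta$ proved in Lemma 3.3.

By (3.6), there is $\beta\in(0,1)$ such that eventually each of these operators has a finite cluster of eigenvalues in $[-\beta,\beta]$, with the rest of its spectrum in $[4\beta,\infty)$. Let $P$ and $\Pi$ be the cluster projections of $A$ and $H$. Their ranks are $1$ and $N+1$.

### 3.3 Uniform estimates

**Lemma 3.3.** *Eventually $\|\theta\|_\infty+\|P\|_\infty+\|\Pi\|_\infty\le C$, and*
$$\|e^{-tA}(1-P)\|_\infty+\|e^{-tH}(1-\Pi)\|_\infty\le Ce^{-\beta t}\qquad(t\ge0).$$

*Proof.* Let $T=A$, let $\mathcal E$ be its cluster projection, and let $T^\circ,\mathcal E^\circ$ be their limits as $j\to\infty$.

The potential in $T^\circ$ is bounded below by $-C$. Comparison with the heat kernel gives $\|e^{-tT^\circ}\|_\infty\le e^{Ct}$ and $\|e^{-T^\circ}\|_{L^2\to L^\infty}\le C$. By the spectral theorem,
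$$\|e^{tT^\circ}\mathcal E^\circ\|_\infty\le C\quad(0\le t\le1),\qquad \|e^{-tT^\circ}(1-\mathcal E^\circ)\|_\infty\le Ce^{-4\beta t}\quad(t\ge0). \tag{3.7}$$

The operator $T$ is a multiple of $L$ plus a potential bounded below by $-CR^2$. With $t_0=R^{-2}$, this gives
$$|e^{-tT}g|\le Ce^{-t\tilde L}|g|\qquad(0\le t\le2t_0), \tag{3.8}$$
where $\tilde L$ is that multiple of $L$.

Suppose that $S_j\to S$ in the operator norm of $L^2$ and that $\sup_j\|S_j\|_\infty<\infty$. Write $|S_jg|\le|Sg|+|S_jg-Sg|$. Apply $L^\infty$-contractivity to the first term and (3.4) to the second. Together with (3.8), this gives
$$\limsup_{j\to\infty}\|e^{-t_0T}S_j\|_\infty\le C\|S\|_\infty . \tag{3.9}$$

An $L^2$-normalized cluster eigenfunction satisfies $|\phi|\le Ce^{-t_0\tilde L}|\phi|$. By (3.4), it is bounded uniformly in $j$. So we may apply (3.9) to $S_j=e^{t_0T}\mathcal E$, and (3.7) yields $\|\mathcal E\|_\infty\le C$.

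Next fix $t_*\ge1$. Apply (3.9) to $S_j=e^{-(t_j-t_0)T}(1-\mathcal E)$, for arbitrary convergent sequences $t_j\in[2t_0,t_*]$. Use (3.8) for $t\le2t_0$. For large $j$ we obtain
$$\|e^{-tT}(1-\mathcal E)\|_\infty\le Ce^{-4\beta t}\qquad(0\le t\le t_*),$$
with $C$ independent of $t_*$. Choose $t_*$ with $Ce^{-3\beta t_*}\le1$ and iterate. This proves the assertions about $A$.

Since $\|P\|_\infty=\|\theta\|_\infty\|\theta\|_1/\|\theta\|_2^2$, we obtain $\|\theta\|_\infty\le C$. Hence the potential in $H$ is bounded below by $-CR^2$, and $H\to H^\circ$. The potential in $H^\circ$ is bounded below by $-C$, by Lemma 3.2. The same argument now applies to $T=H$. $\square$

### 3.4 Reduction to the patch model

Define
$$\pi_0=\frac{\langle\theta,\cdot\rangle}{\|\theta\|_2^2},\qquad G=A^{-1}(1-P),\qquad \pi_1g=\pi_0\big(\theta H^{-1}(1-\Pi)g\big),$$
$$\Psi p=\Pi\sum_ip_i\psi_i,\qquad \pi=\Psi^{-1}\Pi,\qquad \Xi p=-G(\theta\Psi p).$$
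By Lemma 3.3, all these maps are eventually bounded by $C$ in the supremum norm. The maps $\pi_0,\pi_1,\pi$ are also bounded on $L^2$. Define $K,w,\mathcal Q,S_2$ by
$$H\Psi=-\eta\Psi K,\qquad m\,w\cdot p=\pi_0(\theta\Psi p),\qquad \mathcal Q(p)=-\pi(\Xi p\,\Psi p),\qquad mS_2(p)=\pi_1(\Xi p\,\Psi p).$$

In the iterated limit, $\Psi p\to\sum_ip_i\psi_i$ and $\theta\to\theta_0$ boundedly in $L^2$, and $G\to G_0$ in operator norm. The $\psi_i$ have disjoint supports, on which $\theta_0=1$. With Lemma 3.2, this gives
$$K\to K^0,\qquad w_l\to\frac{\int\psi_l}{m_0\|\theta_0\|_2^2},\qquad \mathcal Q_i(p)\to p_i\sum_lp_l\frac{\int\psi_i^2\,G_0\psi_l}{\|\psi_i\|_2^2}.$$
By Lemma 3.1, $(w,K,\mathcal Q)$ eventually satisfies the hypothesis of Lemma 2.3.

Use the coordinates
$$p=\pi y,\qquad \chi=\pi_0\xi-\pi_1y,\qquad z=(z_1,z_2)=\big((1-P)\xi-\Xi p,\ (1-\Pi)y\big).$$
Thus $y=\Psi p+z_2$ and $\xi=(\chi+\pi_1z_2)\theta+\Xi p+z_1$. The correction $\pi_1y$ removes the term linear in $z_2$ from the equation for $\chi$, because
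$$(\pi_1y)_t=-\pi_0(\theta z_2)+\eta\,\pi_1(\xi y).$$
From (3.5) we obtain, on bounded sets,
$$
\begin{aligned}
\chi_t&=m(1-w\cdot p)-\eta\,\pi_1(\xi y)+O(\eta R^{-2}),\\
p_t&=\eta\big(Kp+\pi(\xi y)\big),\\
z_t&=\mathcal Az+O(\eta),\qquad \mathcal A=\begin{pmatrix}-A&-(1-P)\theta\\0&-H\end{pmatrix}.
\end{aligned}
$$
Each remainder is a polynomial in $(\chi,p,z)$ with coefficients of the indicated size. By Lemma 3.3, $\|e^{t\mathcal A}\|\le Ce^{-\beta t/2}$ on the space of the variable $z$.

The product $\xi y$ equals $\chi\,\theta\Psi p+\Xi p\,\Psi p$ plus terms containing $z$. For fixed $\eta$, let $j\to\infty$ and then $R\to\infty$. Then $\theta\Psi p-\Psi p\to0$ in $L^2$, since the limit of $\Psi p$ is supported in $\bar O$. Hence
$$\pi(\theta\Psi p)-p\to0,\qquad \pi_1(\theta\Psi p)\to0 .$$
With $S=w\cdot p+\eta S_2$, the first two equations therefore become
$$\chi_t=m(1-S(p))+\eta E_1,\qquad p_t=\eta\big(\chi p+Kp-\mathcal Q(p)+E_2\big). \tag{3.10}$$
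Here $E_1,E_2$ are polynomials with coefficients bounded by $C$. Their terms not containing $z$ eventually have coefficients at most $\eta$.

Pass to the coordinates $(q,\chi,s)$ of Lemma 2.3, on the larger box $q\in U''$, $|\chi|<4$, $|s|<2$. Put $z=\sqrt\eta\,\tilde z$. Since $\eta\omega=\sqrt{m\eta}$, equation (3.10) gives
$$(q,\chi,s)_t=O(\sqrt\eta),\qquad \tilde z_t=\mathcal A\tilde z+O(\sqrt\eta),$$
with errors measured in $C^2$ for $\|\tilde z\|<1$.

Lemma 2.1, with small parameter $\sqrt\eta$, gives an attracting invariant graph $z=h(q,\chi,s)$ with $\|h\|_{C^1}\le C\eta$. On this graph, $E_1$ and $E_2$ have $C^1$ norms at most $C\eta$. In the time $\eta t$, the reduced system is exactly (2.1).

By Lemmas 2.3 and 2.1, system (3.1) eventually has a stable, exponentially attracting invariant manifold $\Phi(M)$. The flow on it is that of $\eta\varepsilon\tilde X$, with $\|\tilde X-X\|_{C^1}<\delta$.

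### 3.5 Positivity and self-limitation

A solution on $\Phi(M)$ is defined for all $t\in\mathbb R$. It satisfies $\|\xi\|_\infty+\|y\|_\infty\le C$ and $p_i\ge1/C$. Moreover,
$$y_t=-Hy+W_1y,\qquad u_t=-Au+W_2u,\qquad |W_1|+|W_2|\le C\eta. \tag{3.11}$$

On the set $\Sigma=\{y<0\}$ we have $0\le\sum_ip_i\psi_i\le|y-\sum_ip_i\psi_i|$. The right-hand side is eventually as small as we like in $L^2$, and so is each $\|\psi_i\|_{L^2(\Sigma)}$. The range of $\Pi$ converges to the span of the $\psi_i$. Hence the negative part $y^-$ satisfies $\|\Pi y^-\|_2\le\frac12\|y^-\|_2$. It follows that $\langle Hy^-,y^-\rangle\ge2\beta\|y^-\|_2^2$.

Testing (3.11) with $-y^-$ gives
$$\tfrac12\tfrac{d}{dt}\|y^-\|_2^2\le-(2\beta-C\eta)\|y^-\|_2^2 .$$
Since $y$ is bounded as $t\to-\infty$, we conclude that $y^-=0$.

On $\{u<0\}$ we have $\theta\le C\eta$. So $\|Pu^-\|_2\le\frac12\|u^-\|_2$, and the same argument gives $u^-=0$. Neither density vanishes identically, so both are positive by the strong maximum principle.

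Now fix admissible values of $\eta$, $R$ and $j$. The terms $-\sigma_1u^2$ and $-\sigma_2v^2$ add to (3.5) polynomials whose coefficients tend to zero with $\sigma_1,\sigma_2$. For small $\sigma_0$, they are absorbed in the remainders of Section 3.4 and in $W_1,W_2$. This completes the proof of Theorem 1.1. $\square$

## 4 Proof of Theorem 1.2

Under dilations, $\mathcal K_\ell$ scales like $\Delta$, with $\ell$ rescaled. So we again reach (3.1), now with $L=-\mathcal K_\ell$ on $\Omega_j$. We verify the properties of $L$ that were used in Section 3.

*Convergence.* The quadratic form of $L$ has the Fourier symbol $\kappa_\ell(1-\hat J(\ell k))$. This symbol tends to $|k|^2$ as $\ell\to0$, and for some $c_1>0$,
$$c_1\min(|k|^2,\ell^{-2})\le\kappa_\ell(1-\hat J(\ell k))\le|k|^2 .$$
Fix $j$ and let $\ell\to0$. A sequence in $L^2(\Omega_j)$ with bounded norms and bounded forms is then precompact in $L^2$. Its limit points lie in $H^1(\mathbb R^n)$ and vanish off $\Omega_j$, so they lie in $H^1_0(\Omega_j)$.

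By Fatou's lemma and dominated convergence, the forms converge in the sense of Mosco. With the compactness just shown, $-\mathcal K_\ell\to-\Delta_{\Omega_j}$. Choose $\ell_j\to0$ so that the resolvents differ by at most $1/j$ whenever $\ell\le\ell_j$. Then $L\to L^\circ$ as $j\to\infty$, uniformly in $\ell\le\ell_j$.

*Smoothing.* The semigroup $e^{-tL}$ is positivity improving and contractive on $L^\infty$. It is dominated by the whole-space semigroup:
$$|e^{-tL}g|\le e^{-t\kappa_\ell}|g|+\Lambda_t*|g|,\qquad \hat\Lambda_t(k)=e^{-t\kappa_\ell}\big(e^{t\kappa_\ell\hat J(\ell k)}-1\big).$$
For $|\ell k|\le1$ we have $|\hat\Lambda_t|\le e^{-c_1t|k|^2}+e^{-t\kappa_\ell}$. For $|\ell k|\ge1$ we have $|\hat J(\ell k)|\le\vartheta$ with a fixed $\vartheta<1$, and so
$$|\hat\Lambda_t|\le t\kappa_\ell\, e^{-t\kappa_\ell(1-\vartheta)}|\hat J(\ell k)| .$$
Thus $\|\Lambda_t\|_2$ stays bounded as $\ell\to0$. This proves (3.4), with $\delta_j(t)=e^{-t\kappa_{\ell_j}}$.

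*Eigenfunctions.* Convolution with $J_\ell$ is compact and irreducible on $L^2(\Omega_j)$. So the bottom of the spectrum of $L$ is a simple eigenvalue, with a positive continuous eigenfunction. If $V$ is continuous and $(L+V)\phi=\lambda\phi$, then
$$\phi=\frac{\kappa_\ell\,J_\ell*\phi}{\kappa_\ell+V-\lambda}.$$
For the cluster eigenfunctions of $A$ and $H$, the denominator is positive when $j$ is large. These eigenfunctions are therefore continuous on $\bar\Omega_j$.

*Negative parts.* Since $J\ge0$, we have $\langle Lg^+,g^-\rangle\le0$. This is the inequality needed in Section 3.5.

Sections 3.2–3.5 now apply, uniformly in $\ell\le\ell_j$. $\square$

## 5 Proof of Theorem 1.3

The third competitor suppresses $v$ and is suppressed by $u$. In this way it passes a positive effect from $u$ to $v$.

Take $e=0$ and $a=b=c=d=D=1$. Fix $\Omega$ and $\ell$ from Theorem 1.2, and let $\sigma_1=\sigma_2=\sigma=\sigma_0/2$. Consider
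$$
\begin{aligned}
u_t&=\mathcal K_\ell[u]+u(1-\sigma u-v-\varsigma u_3),\\
v_t&=\mathcal K_\ell[v]+v(\rho^{-1}-\varsigma u-\sigma v-\rho^{-1}u_3),\\
\partial_tu_3&=\varsigma\mathcal K_\ell[u_3]+\Lambda u_3(1-\rho u-\varsigma v-u_3).
\end{aligned}
$$
We choose $\Lambda$ large, then $\rho$ small, then $\varsigma$ small. In each of the three pairs, one cross coefficient contains the factor $\varsigma$. Hence (1.3) holds.

Put $u_3=1-\rho W$. Since $\mathcal K_\ell$ is bounded on $C(\bar\Omega)$, the system for $(u,v,W)$ is a polynomial ODE in $C(\bar\Omega)^3$. As $\varsigma\to0$ and then $\rho\to0$, its coefficients converge to those of
$$
\begin{aligned}
u_t&=\mathcal F(u,v):=\mathcal K_\ell[u]+u(1-\sigma u-v),\\
v_t&=\mathcal K_\ell[v]+v(W-\sigma v),\\
W_t&=\Lambda(u-W).
\end{aligned}
$$
Define $\zeta$ by $W=u-\Lambda^{-1}\mathcal F(u,v)+\Lambda^{-1/2}\zeta$. In the limiting system,
$$\zeta_t=-\Lambda\zeta+\Lambda^{-1/2}\partial_t\mathcal F(u,v),\qquad W-u=O(\Lambda^{-1/2}).$$
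Here $\partial_t\mathcal F$ is a polynomial in $(u,v,\zeta)$ whose coefficients are bounded as $\Lambda\to\infty$.

Consequently, the full system consists of two parts. The first is the predator–prey system of Theorem 1.2, perturbed by terms $uN_1$ and $vN_2$. The second is the equation $\zeta_t=-\Lambda\zeta+N_3$. The $N_i$ are polynomials in $(u,v,\zeta)$ with arbitrarily small coefficients.

In Section 3.4, append $\zeta$ to the stable variable $z$. For large $\Lambda$ the semigroup bound is unchanged, and the $N_i$ are absorbed in the remainders. The reduction and the proof of positivity of $u$ and $v$ go through as before. Finally, $u_3=1-\rho W>0$ for small $\rho$. $\square$

## 6 Other boundary conditions and limits of the results

**No-flux nonlocal operators.** The operator $\mathcal K_\ell$ equals the no-flux operator
$$\kappa_\ell\int_\Omega J_\ell(x-x')\big(u(x')-u(x)\big)\,dx'$$
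minus multiplication by $\kappa_\ell\big(1-\int_\Omega J_\ell(x-x')\,dx'\big)$. The second term can be absorbed in the growth rates. So Theorems 1.2 and 1.3 also hold in the main setting of [1]: symmetric kernels, no flux, and continuous nonconstant growth rates.

**Necessity of (C1).** Let $\sigma_1=\sigma_2=0$, and suppose that (1.2) has a compact invariant set of positive pairs. Let $(\lambda_1,\varphi)$ be the principal Dirichlet eigenpair of $\Omega$. At a point of the set where $\int\varphi u$ is maximal,
$$(a-d\lambda_1)\int\varphi u=c\int\varphi uv>0.$$
At a point where $\int\varphi v$ is maximal,
$$(D\lambda_1-e)\int\varphi v=b\int\varphi uv>0.$$
Hence $e/D<\lambda_1<a/d$. For $n=1$, Theorem 1.1 would contradict the uniqueness theorem of [18]. In Theorem 1.3, three species cannot be replaced by two, because two competitors have no attracting cycles [13].

**What is not proved.** The domain and $\sigma_0$ depend on $M$, $X$ and $\delta$, and the attractors we construct are local. The proof does not cover convex domains or simply connected planar domains. Nor does it classify two competitors with $b_0c_0>1$, the case left open in [1].

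## References

[1] X. Bai, F. Li, Classification of global dynamics of competition models with nonlocal dispersals I: Symmetric kernels, arXiv:1704.02728.

[2] J. Blat, K. J. Brown, Bifurcation of steady-state solutions in predator-prey and competition systems, Proc. Roy. Soc. Edinburgh Sect. A 97 (1984), 21–34.

[3] S.-N. Chow, K. Lu, Invariant manifolds for flows in Banach spaces, J. Differential Equations 74 (1988), 285–317.

[4] D. Cioranescu, F. Murat, Un terme étrange venu d'ailleurs, Collège de France Seminar, Vol. II, Pitman, 1982.

[5] G. Dal Maso, A. Malusa, Approximation of relaxed Dirichlet problems by boundary value problems in perforated domains, Proc. Roy. Soc. Edinburgh Sect. A 125 (1995), 99–114; arXiv:funct-an/9303004.

[6] E. N. Dancer, On positive solutions of some pairs of differential equations, Trans. Amer. Math. Soc. 284 (1984), 729–743.

[7] E. N. Dancer, P. Poláčik, Realization of vector fields and dynamics of spatially homogeneous parabolic equations, Mem. Amer. Math. Soc. 140 (1999), no. 668.

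[8] P. de Mottoni, F. Rothe, Convergence to homogeneous equilibrium state for generalized Volterra–Lotka systems with diffusion, SIAM J. Appl. Math. 37 (1979), 648–663.

[9] N. Fenichel, Persistence and smoothness of invariant manifolds for flows, Indiana Univ. Math. J. 21 (1971), 193–226; Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979), 53–98.

[10] K. Funahashi, Y. Nakamura, Approximation of dynamical systems by continuous time recurrent neural networks, Neural Networks 6 (1993), 801–806.

[11] X. He, W.-M. Ni, Global dynamics of the Lotka–Volterra competition-diffusion system: diffusion and spatial heterogeneity I, Comm. Pure Appl. Math. 69 (2016), 981–1014.

[12] D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

[13] M. W. Hirsch, Stability and convergence in strongly monotone dynamical systems, J. Reine Angew. Math. 383 (1988), 1–53.

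[14] J. Hofbauer, On the occurrence of limit cycles in the Volterra–Lotka equation, Nonlinear Anal. 5 (1981), 1003–1007.

[15] V. Kozlov, S. Vakulenko, On chaos in Lotka–Volterra systems: an analytical approach, Nonlinearity 26 (2013), 2299–2314.

[16] K. Kuto, J. López-Gómez, E. Muñoz-Hernández, High multiplicity and global structure of coexistence states in a predator-prey model with saturation, arXiv:2508.05714.

[17] J. López-Gómez, E. Muñoz-Hernández, Uniqueness of coexistence states in diffusive predator-prey models, at the occasion of the 100th anniversary of the first publication of V. Volterra on the predator-prey system, arXiv:2611.24855.

[18] J. López-Gómez, R. Pardo, Existence and uniqueness of coexistence states for the predator-prey model with diffusion: the scalar case, Differential Integral Equations 6 (1993), 1025–1031.

[19] Y. Lou, On the effects of migration and spatial heterogeneity on single and multiple species, J. Differential Equations 223 (2006), 400–426.

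[20] P. Poláčik, High-dimensional ω-limit sets and chaos in scalar parabolic equations, J. Differential Equations 119 (1995), 24–53.

[21] S. Vakulenko, Complex attractors and patterns in reaction–diffusion systems, J. Dynam. Differential Equations 30 (2018), 175–207.

[22] Y. Colin de Verdière, Construction de laplaciens dont une partie finie du spectre est donnée, Ann. Sci. École Norm. Sup. 20 (1987), 599–615.
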